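\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\D}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\hL}{\hat\Lambda}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[A proof by the last observation]{Ruin with an observer in a Markov environment:\\ a proof by the last observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albrecher and Ivanovs found the probability that a spectrally negative Markov additive process reaches a given level before a Poissonian observer sees it below zero, where the observation rate depends on the environment. Their proof uses two-sided exit identities, an approximation, time reversal and generalized Jordan chains. We show that their formula is the decomposition of the path at the last observation. The one occupation measure this requires is found by optional stopping, directly from the Laplace transform that defines the scale matrix. The same decomposition gives their formula for the survival probability by monotone convergence, under weaker assumptions.
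\end{abstract}

\maketitle

\section{Setting and results}

Let $(X_t,J_t)_{t\ge0}$ be a Markov additive process (MAP) whose environment $J$ is an irreducible Markov chain on $\{1,\dots,n\}$. As in \cite{AI}, $X$ has no positive jumps and none of its L\'evy components is non-increasing. For a random time $\sigma$ and an event $B$, let $\e_u[Y;B,J_\sigma]$ be the matrix with entries
\[
\e\big(Y\,1_B\,\ind{\sigma<\infty,\ J_\sigma=j}\bigm| X_0=u,\ J_0=i\big).
\]
We write $\p_u[B,J_\sigma]$ when $Y=1$. We omit $B$ when it is the sure event, and $u$ when $u=0$. Matrix inequalities are entrywise, and $\one$ is the column vector of ones. Put $\tau_x=\inf\{t\ge0:X_t>x\}$. If $X_0\le x$ and $\tau_x<\infty$, then $X_{\tau_x}=x$.

Fix rates $\omega_1,\dots,\omega_n\ge0$ and let $\Delta=\diag(\omega_1,\dots,\omega_n)$. Take Poisson processes with these rates, independent of each other and of $(X,J)$, and include them in the filtration. A point $t$ of the $i$th process is an \emph{observation} if $J_t=i$. The \emph{ruin time} $T$ is the first observation at which $X<0$. Thus
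\[
\p(T>t\mid X,J)=e^{-A_t},\qquad A_t=\int_0^t\omega_{J_s}\ind{X_s<0}\,\D s .
\]
We want the probabilities of reaching $x$ before ruin,
\[
R(u,x)=\p_u[\tau_x<T,J_{\tau_x}]=\e_u[e^{-A_{\tau_x}};J_{\tau_x}]\quad(u\le x),\qquad R(x)=R(0,x),
\]
and the column vector $\phi(u)$ of survival probabilities $\phi_i(u)=\e(e^{-A_\infty}\mid X_0=u,J_0=i)$. The strong Markov property at $\tau_u$ gives
\begin{equation}\label{chain}
R(v,x)=R(v,u)R(u,x),\qquad v\le u\le x .
\end{equation}

The answers are expressed through standard objects; see \cite[Ch.~XI]{APQ} and \cite{IP}. The matrix exponent $F$ and the first-passage generators $\Lambda,\hL$ are defined, for $\theta,t,x\ge0$, by
\begin{gather}
\e[e^{\theta X_t};J_t]=e^{F(\theta)t},\label{F}\\
\p[J_{\tau_x}]=e^{\Lambda x},\qquad
\e\big[e^{-\int_0^{\tau_x}\omega_{J_s}\D s};J_{\tau_x}\big]=e^{\hL x}.\label{Lam}
\end{gather}
So $\hL$ belongs to the killed MAP with exponent $F(\theta)-\Delta$. The scale matrix $W$ \cite[Theorem~1]{IP} vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and is characterized by the absolutely convergent transform
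\begin{equation}\label{W}
\int_0^\infty e^{-\theta y}W(y)\,\D y=F(\theta)^{-1}\qquad\text{for all large }\theta .
\end{equation}
Theorem~\ref{two} also involves the drift $\mu$, which is the almost sure limit of $X_t/t$, and the matrix
\begin{equation}\label{L}
L=\lim_{x\to\infty}e^{\Lambda x}W(x)
\end{equation}
of expected occupation densities at $0$, which is finite when $\mu\neq0$ \cite[Section~3]{IP}. We use nothing else from the fluctuation theory of MAPs.

\begin{theorem}\label{one}
For every $x\ge0$ the matrix
\[
K(x)=I-\int_0^xW(y)\Delta e^{\hL y}\,\D y
\]
is invertible, and
\[
R(x)=e^{\hL x}K(x)^{-1}.
\]
Consequently $R(u,x)=K(u)e^{\hL(x-u)}K(x)^{-1}$ for $0\le u\le x$.
\end{theorem}

\begin{theorem}\label{two}
Let $\mu>0$. Then $e^{\Lambda x}R(x)^{-1}$ increases, as $x\to\infty$, to a finite matrix $U$ with $\det U\ge1$. This matrix satisfies
\begin{equation}\label{syl}
\Lambda U-U\hL=L\Delta ,
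\end{equation}
and
\[
\phi(0)=\lim_{x\to\infty}R(x)\one=U^{-1}\one,\qquad \phi(u)=R(u)^{-1}\phi(0)\quad(u\ge0).
\]
If $\Lambda$ and $\hL$ have no common eigenvalue, then $U$ is the only solution of \eqref{syl}.
\end{theorem}

\section{Earlier proofs, and what is new}

Theorem~\ref{one} is the main theorem of Albrecher and Ivanovs \cite[Theorem~4.1]{AI}. Theorem~\ref{two} contains their Theorem~4.2, and the formulas for general $u$ are their Corollary~4.1.

Their proof of Theorem~\ref{one} starts the occupation clock below $-\epsilon$ and applies the upward and downward two-sided exit identities of \cite{IP}. It controls the limit $\epsilon\downarrow0$ by time reversal and evaluates it along the generalized Jordan chains of \cite{DIKM}. Their survival formula is first proved for large rates, by L'H\^opital's rule along pairs of Jordan chains, and is then extended by analytic continuation.

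More is known for L\'evy processes, that is, for $n=1$. There the survival formula is due to Landriault, Renaud and Zhou \cite{LRZ11}, and related exit identities are in \cite{LRZ14,AIZ}. Short proofs of the one-sided identities, based on the Wiener--Hopf factorization, are given in \cite{AI17}. Li and Palmowski \cite{LP} treat general level-dependent killing rates using Poisson processes and the Markov property. Noba and P\'erez \cite{NP} extend their results to killing by additive functionals.

For MAPs, Czarna, Kaszubowski, Li and Palmowski \cite{CKLP} follow \cite{LP}. They define new scale matrices by Volterra equations, solve a two-sided exit problem, and then send the lower barrier to $-\infty$. Their one-sided upward formula assumes that the rate below zero is the same in every state of the environment.

The contribution of this note is the proof, which to my knowledge is new. It reads Theorem~\ref{one} as
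\begin{equation}\label{key}
R(x)=e^{\hL x}+\int_0^xR(x)W(y)\,\Delta\,e^{\hL y}\,\D y .
\end{equation}
A path that reaches $x$ before ruin either is never observed, or is observed for the last time at some level $x-y\ge0$. In the second case $R(x)W(y)$ is the density of the time spent at that level before ruin and before $\tau_x$, the matrix $\Delta$ is the observation rate, and $e^{\hL y}$ is the probability of climbing the remaining distance unobserved.

The proof needs no two-sided exit identity, second scale matrix, approximation, time reversal, spectral theory or Wiener--Hopf factorization. It does not distinguish cases by path variation or by the sign of the drift. Theorem~\ref{two} also gains a little. Rates may vanish, the eigenvalue condition is needed only for uniqueness in \eqref{syl}, and we obtain the monotonicity and the bound $\det U\ge1$.

The tools are classical. Identity \eqref{last} below is the usual Feynman--Kac perturbation identity. The martingale in Step~2 is Dynkin's, a special case of that of Asmussen and Kella \cite{AK}. With a fixed lower barrier in place of $T$, formula \eqref{green} is a known potential density \cite[Theorem~1]{Iv}. We prove the version we need.

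\section{Proof of Theorem \ref{one}}

Fix $x\ge0$ and write $\tau=\tau_x$ and $\sigma=\tau\wedge T$. Let $G$ be the expected occupation measure up to~$\sigma$:
\[
G(\D z)=\int_0^\infty\p[t<\sigma,X_t\in\D z,J_t]\,\D t
=\int_0^\infty\e[e^{-A_t};t<\tau,X_t\in\D z,J_t]\,\D t .
\]

\subsection*{Step 1: the last observation}
If $\tau<\infty$ and $k$ is bounded and measurable, the fundamental theorem of calculus gives
\begin{equation}\label{last}
1=e^{-\int_0^\tau k_s\D s}+\int_0^\tau k_t\,e^{-\int_t^\tau k_s\D s}\,\D t .
\end{equation}
Take $k_t=\omega_{J_t}\ind{X_t\ge0}$ and multiply by $e^{-A_\tau}$. Since $A_\tau+\int_t^\tau k_s\,\D s=A_t+\int_t^\tau\omega_{J_s}\D s$, we get
\[
e^{-A_\tau}=e^{-\int_0^\tau\omega_{J_s}\D s}
+\int_0^\tau e^{-A_t}\,\ind{X_t\ge0}\,\omega_{J_t}\,e^{-\int_t^\tau\omega_{J_s}\D s}\,\D t .
\]
Apply $\e[\,\cdot\,;J_\tau]$. All terms are nonnegative, so Tonelli's theorem, the Markov property at time $t$ and \eqref{Lam} yield
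\begin{equation}\label{step1}
R(x)=e^{\hL x}+\int_{[0,x]}G(\D z)\,\Delta\,e^{\hL(x-z)} .
\end{equation}

\subsection*{Step 2: the occupation measure}
We show that
\begin{equation}\label{green}
G(\D z)=R(x)W(x-z)\,\D z\qquad\text{on }[0,x].
\end{equation}
Let $\theta>0$ be large enough for \eqref{W}, and let $Y_t$ be the row vector with entries $e^{\theta X_t}\ind{J_t=j}$. By \eqref{F}, the conditional mean of $Y_{t+s}$ given the past at time $t$ is $Y_te^{F(\theta)s}$. Hence $Y_t-\int_0^tY_s\,\D s\,F(\theta)$ is a right-continuous martingale. Put $g(t)=\e[e^{\theta X_t};t<\sigma,J_t]$. Optional stopping at $t\wedge\sigma$, for each initial state, gives
\[
\int_0^tg(s)\,\D s=\Big(g(t)+\e[e^{\theta X_\sigma};\sigma\le t,J_\sigma]-I\Big)F(\theta)^{-1}.
\]
The right side is bounded in $t$, because $X\le x$ on $[0,\sigma]$. So the nonnegative function $g$ is integrable, and $g(t)\to0$ along some sequence $t\to\infty$. Passing to the limit along this sequence,
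\[
\int e^{\theta z}G(\D z)=\int\nu(\D v)\,e^{\theta v}F(\theta)^{-1},
\qquad\text{where }\ \nu(\D v)=\p[X_\sigma\in\D v,J_\sigma]-I\,\delta_0(\D v).
\]
The signed measure $\nu$ is finite, and both $G$ and $\nu$ are carried by $(-\infty,x]$. By \eqref{W} we have $e^{\theta v}F(\theta)^{-1}=\int e^{\theta z}W(v-z)\,\D z$. Since all large $\theta$ are allowed, Fubini's theorem and uniqueness of Laplace transforms show that $G$ has the density
\[
z\longmapsto\int\nu(\D v)\,W(v-z).
\]
For $0<z\le x$, only $v>0$ contributes to this integral. As $X_T<0$, the event $X_\sigma>0$ means that $\tau<T$ and $X_\sigma=x$. So $\nu=R(x)\delta_x$ on $(0,\infty)$, which proves \eqref{green}.

\subsection*{Conclusion}
Substituting \eqref{green} into \eqref{step1} gives \eqref{key}, that is, $R(x)K(x)=e^{\hL x}$. The right side is invertible, hence so are $R(x)$ and $K(x)$. Finally, $R(u,x)=R(u)^{-1}R(x)$ by \eqref{chain}.\qed

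\section{Proof of Theorem \ref{two}}

Since $\mu>0$, almost surely $X_t\to\infty$. Hence $\tau_x<\infty$ and $A_\infty<\infty$, while $\tau_x\uparrow\infty$ as $x\to\infty$. It follows that $e^{\Lambda x}\one=\one$, that $R(x)\one$ decreases to $\phi(0)$, and that every entry of $\phi(0)$ is positive. Put
\[
M(x)=e^{\Lambda x}R(x)^{-1}=e^{\Lambda x}K(x)e^{-\hL x}.
\]

\subsection*{The limit exists}
Use \eqref{last} again, now with $k_t=\omega_{J_t}\ind{X_t<0}$. This decomposes the path at the last observation below zero. Applying $\e[\,\cdot\,;J_{\tau_x}]$ as in Step~1, we get
\[
e^{\Lambda x}=R(x)+\int_{(-\infty,0)}H_x(\D z)\,\Delta\,R(z,x),
\qquad H_x(\D z)=\int_0^\infty\p[t<\tau_x,X_t\in\D z,J_t]\,\D t .
\]
In particular the integral converges absolutely. By \eqref{chain}, $R(z,x)=R(z,0)R(x)$, so multiplying on the right by $R(x)^{-1}$ gives
\[
M(x)=I+\int_{(-\infty,0)}H_x(\D z)\,\Delta\,R(z,0).
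\]
The measures $H_x$ increase with $x$, so $M(x)$ is nonnegative and nondecreasing. It is bounded, because $\phi(0)$ has positive entries and
\[
M(x)\phi(0)\le M(x)R(x)\one=\one .
\]
Thus $M(x)$ increases to a finite matrix $U$, and the last equality gives $U\phi(0)=\one$.

\subsection*{The limit solves \eqref{syl}}
Since $W$ is continuous on $[0,\infty)$, the functions $K$, $R$ and $M$ are continuously differentiable there, and
\[
M'(x)=\Lambda M(x)-M(x)\hL-e^{\Lambda x}W(x)\Delta .
\]
By \eqref{L}, $M'(x)\to\Lambda U-U\hL-L\Delta$. This limit is zero because $M$ is bounded.

The difference $V$ of two solutions of \eqref{syl} satisfies $\Lambda V=V\hL$. Hence $p(\Lambda)V=Vp(\hL)=0$, where $p$ is the characteristic polynomial of $\hL$. If there is no common eigenvalue, then $p(\Lambda)$ is invertible and $V=0$.

\subsection*{The limit is invertible}
By \eqref{chain} and \eqref{Lam},
\[
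R(x)^{-1}R(x+h)=R(x,x+h)\le e^{\Lambda h}\qquad(h\ge0),
\]
with equality at $h=0$. Hence $R(x)^{-1}R'(x)\le\Lambda$. As $R(0)=I$, Liouville's formula gives
\[
0<\det R(x)=\exp\int_0^x\tr\big(R(y)^{-1}R'(y)\big)\,\D y\le e^{x\tr\Lambda}=\det e^{\Lambda x}.
\]
So $\det M(x)\ge1$ for all $x$, and $\det U\ge1$. Therefore $\phi(0)=U^{-1}\one$. Finally, $\phi(0)=R(u)\phi(u)$ by the strong Markov property at $\tau_u$.\qed

\begin{remark}
In \cite{AI} the invertibility of $U$ is inferred from \eqref{syl} and the full rank of $L\Delta$. For general matrices this inference fails, even when the spectra are disjoint. If $B=\diag(0,-1)$, $C=\diag(-2,-3)$ and $V$ is the singular $2\times2$ matrix of ones, then
\[
BV-VC=\begin{pmatrix}2&3\\1&2\end{pmatrix}
\]
is invertible. The determinant bound above settles this point.
\end{remark}

\end{document}
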